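\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\d{\mathrm{d}}

\begin{document}

\title{The Genus of the Celestial Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Momentum conservation confines a massless celestial amplitude to a region of the celestial sphere that depends on the crossing channel. Mizera and Pasterski showed that these regions cover the sphere a constant number of times, and computed that number. We determine the covering itself, for every $n\ge5$ and all generic positions of $n-1$ fixed punctures. Apart from the channels supported everywhere, the regions glue into a compact Riemann surface with $\binom{n-2}{3}$ sheets. We find its ramification, connected components and genus. It is a stack of copies of the sphere only for $n\le6$, it has positive genus for every $n\ge8$, and its total genus is $n^3/12+O(n^2)$. For amplitudes without multi-particle poles, such as MHV trees, we also express the exponentially many overlapping channels through the $\binom{n-2}{3}$ sheets. For MHV gluons at generic weights we prove that no further reduction is possible.
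\end{abstract}

\tableofcontents

\section{Introduction}

Celestial holography recasts four-dimensional scattering as a correlation function on a two-sphere \cite{PPR,PSS}. One way in which these correlators differ from those of an ordinary CFT is that they vanish on open sets of operator positions. Let us fix the notation needed to describe this. We write $n$ massless momenta as
\be
p_i=\epsilon_i\omega_i q_i,\qquad q_i=q(z_i),\qquad q(z)=\big(1+|z|^2,\;2\,\mathrm{Re}\,z,\;2\,\mathrm{Im}\,z,\;1-|z|^2\big),
\ee
with $q(\infty)=(1,0,0,-1)$. Here $\omega_i>0$, and $\epsilon_i$ is $+1$ for an incoming and $-1$ for an outgoing particle. A \emph{channel} is a choice of signs modulo overall reversal. The celestial amplitude is
\be\label{mellin}
\tilde{\mathcal A}_n=\Big(\prod_{i=1}^n\int_0^\infty\d\omega_i\,\omega_i^{\Delta_i-1}\Big)\mathcal A_n(p_i),
\ee
where $\mathcal A_n$ includes the factor $\delta^4(\sum_ip_i)$.

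Mizera and Pasterski \cite{MP} proved that a channel is forbidden exactly when some circle has the incoming punctures on one side and the outgoing ones on the other. They deduced that
\be
\deg(n)=2^{n-1}-\binom n3-n
\ee
channels are allowed at a generic configuration. If $z_1,\dots,z_{n-1}$ are held fixed and $z_n$ moves, $2\deg(n-1)$ channels are allowed everywhere. The supports of the others are bounded by circular arcs, along which they can be glued in pairs. It is stated in \cite{MP}, and illustrated for $n=6$, that the gluing produces copies of $\CP^1$. That paper also asks how channels with overlapping support are related.

Later work has described the strata of massless kinematic space \cite{CFS} and the singularities of celestial amplitudes at separated points, including their behavior at the arcs \cite{Li}. In discrete geometry, the number of subsets of a given size that a circle can cut off is known \cite{CHP,BMM}, which refines $\deg(n)$ by the number of incoming particles. To our knowledge, the surface produced by the gluing has not been determined. We determine it in section~\ref{sec:top}, and use it in section~\ref{sec:rel} to relate overlapping channels. The main results are the following.

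\paragraph{The Covering Surface}
The channels that are not allowed everywhere glue into a branched covering $\Sigma\to\CP^1$. It is a disjoint union of surfaces $\Sigma_k$, one for each class of processes $k\leftrightarrow n-k$ with $2\le k\le n/2$. The number $\kappa_k$ of connected components of $\Sigma_k$ is given by the rank of a matrix over $\F_2$, and it never exceeds three. For $k<n/2$, the degree and the total genus (the sum over components) are
\be\label{intro}
d_k=2(k-2)(n-k-2)+n-4,\qquad g_k=(k-2)(n-k-2)+\kappa_k-3+\frac{o_k}{2},
\ee
where $o_k$ counts the punctures that satisfy a parity condition. Theorem~\ref{thm:main} gives the full statement, including $k=n/2$ and all ramification indices. For small $n$ we obtain
\be
\begin{tabular}{l|c|c|c|c|c|c|c|c}
$n$ & 5&6&7&8&9&10&11&12\\ \hline
$\deg(n)$ &1&6&22&64&163&382&848&1816\\
sheets of $\Sigma$ &1&4&10&20&35&56&84&120\\
total genus at least &0&0&0&1&6&9&22&30
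\end{tabular}
\ee
The description by copies of the celestial sphere is correct for $n=5,6$, but it fails for \emph{every} generic configuration with $n\ge7$. These statements are purely kinematic and hold in any massless theory.

\paragraph{A Basis of Channels}
Suppose the amplitude is a polynomial in the spinor products and their inverses, as MHV gluon and graviton trees are. Then every channel that is allowed everywhere is an explicit linear combination of the channels on $\Sigma$, with coefficients that do not depend on $z_n$. This reduces $\deg(n)\sim2^{n-1}$ correlators to $\binom{n-2}3$. For MHV gluons at generic weights, the remaining correlators are linearly independent (Theorem~\ref{thm:rel}). We make no such claim for amplitudes with multi-particle poles or cuts.

\medskip\noindent
The published results that we use are stated in appendix~\ref{app:lit}, together with the origins of the methods.

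\section{Topology of the Channel Covering}\label{sec:top}

Throughout, $n\ge5$ and $m=n-1$. We fix \emph{generic} punctures $z_1,\dots,z_m$, meaning that they are distinct and no four lie on a circle. Equivalently, any four of the $q_i$ are linearly independent. We refer to these punctures by their labels in $[m]=\{1,\dots,m\}$. The last particle sits at a variable point $w=z_n$ and is taken to be outgoing. A channel is then specified by its set $S\subset[m]$ of incoming particles. We abbreviate $I\cup\{a\}$ to $Ia$, $I\cup\{a,b\}$ to $Iab$, and so on.

\subsection{Tiles and their gluing}

The channel $S$ admits positive energies when $q(w)$ is in the interior of the cone
\be
C_S=\sum_{i=1}^m\R_{\ge0}\,\epsilon_iq_i .
\ee
Call $S$ \emph{separable} if some covector $v$ has $\epsilon_i\,v\cdot q_i>0$ for all $i\le m$. For $S\neq\emptyset,[m]$, this says that the circle $v\cdot q(z)=0$ separates $S$ from the other fixed punctures.

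If $C_S\ne\R^4$, then $C_S$ has a facet. By genericity the covector of that facet vanishes on exactly three generators, and it can be perturbed to be positive on them, so $S$ is separable. Hence a non-separable $S$ has $C_S=\R^4$ and is allowed for all $w$. We call such a channel \emph{full}.

For separable $S$ put $T_S=\{w:q(w)\in C_S\}$. Write $(abc)$ for the circle through three punctures, and $[ab|c]$ for its closed arc from $a$ to $b$ that avoids $c$. The following is a precise form of the description of supports in \cite{MP}.

\begin{lemma}\label{lem:tile}
If $|S|\in\{0,1,m\}$, the channel is never allowed. For any other separable $S$, the set $T_S$ is a closed topological disc, and the channel is allowed exactly in its interior. The boundary of $T_S$ is a cycle of arcs. It includes $[ab|c]$ if and only if $S=Iab$, where $I$ is the set of punctures strictly on one side of $(abc)$. In that case $T_S$ lies on the same side as $I$.
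\end{lemma}

\paragraph{Proof}
For $|S|=0$ energy is not conserved. For $|S|=1$ or $m$, a null vector would have to equal a timelike one.

In the other cases $C_S$ is a pointed cone. Its facets correspond to the circles $(abc)$ that separate the remaining punctures according to $S$. Thus $T_S$ is an intersection of finitely many closed discs $v\cdot q(w)\ge0$, and the allowed region is the intersection of their interiors. Take $c\notin S$. It lies in none of the open discs. It also lies outside $T_S$, because $C_S$ is pointed and contains $-q_c$. Sending $c$ to infinity therefore makes $T_S$ a compact convex subset of the plane.

With $c$ at infinity we have
\be\label{arc}
q\big((1-s)z_a+sz_b\big)=(1-s)\,q_a+s\,q_b-s(1-s)|z_a-z_b|^2\,q_c .
\ee
So on any open arc $[ab|c]$, the coefficients of $q(w)$ in terms of $q_a,q_b,q_c$ have signs $(+,+,-)$. For $a,b\in S$, such a $q(w)$ lies in $C_S$ and on at most one facet. It follows that $T_S$ has non-empty interior and is a disc.

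The same sign rule shows that a facet with signs $(\epsilon_a,\epsilon_b,\epsilon_c)=(+,+,-)$ meets the sphere in $[ab|c]$. A facet that does not have exactly two plus signs meets it only in punctures. Since $\partial T_S$ has no isolated points, it is the union of these arcs. They meet only at their ends, because the open arcs lie in the relative interiors of different facets. \hfill$\square$

\medskip
We call these discs \emph{tiles}. Each has \emph{sides}, which are arcs, and \emph{corners}, which are incoming punctures. If $(abc)$ divides the other punctures into $I$ and $I'$, the arc $[ab|c]$ is a side of exactly two tiles, $T_{Iab}$ and $T_{I'ab}$, and they lie on opposite sides of it. Passing from one to the other reverses the signs of the $n-4$ particles that become soft on the arc. This is the gluing rule of \cite{MP}.

Gluing all sides in this way gives a closed surface $\Sigma$ with a map to $\CP^1$. Call the points of $\Sigma$ formed from corners \emph{vertices}. Away from the vertices the map is a local homeomorphism. Since $\Sigma$ is compact, the map is a branched covering, and $\Sigma$ inherits a complex structure. The ramification index of a vertex is the sum of its corner angles divided by $2\pi$.

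Define the \emph{type} of a channel to be $\min(|S|,n-|S|)$, and the type of the circle $(abc)$ to be $2+\min(|I|,|I'|)$. Since $|Iab|+|I'ab|=n$, two glued tiles and the circle between them all have the same type. Therefore
\be
\Sigma=\Sigma_2\sqcup\Sigma_3\sqcup\dots\sqcup\Sigma_{\lfloor n/2\rfloor},
\ee
where $\Sigma_k$ consists of the tiles of type $k$.

\subsection{Branching, genus and components}

Fix $k$, and let $t_a$ be the number of circles of type $k$ through the puncture $a$. Set
\be
e_a=\begin{cases}t_a-2,& k<n/2,\\ t_a-1,& k=n/2,\end{cases}
\qquad o_k=\#\{a\in[m]: e_a\text{ is odd}\}.
\ee
Let $M_k$ be the matrix over $\F_2$ with $m$ columns and one row for each circle $(abc)$ of type $k$. That row has ones in columns $a,b,c$ and zeros elsewhere. If $k=n/2$, append a row consisting entirely of ones.

\begin{theorem}\label{thm:main}
For $n\ge5$, generic $z_1,\dots,z_{n-1}$ and $2\le k\le n/2$, the covering $\Sigma_k\to\CP^1$ has the following properties.
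\begin{enumerate}
\item[(i)] If $e_a$ is odd, there is one vertex over $a$, with ramification index $e_a$. If $e_a$ is even, there are two, each with index $e_a/2$. There is no other ramification.
\item[(ii)] Let $\kappa_k$ be the number of connected components. For $k<n/2$, the degree $d_k$ and total genus $g_k$ are given by \eqref{intro}. For $k=n/2$,
\be\label{middle}
d_k=(k-1)(k-2),\qquad g_k=\kappa_k+\frac{(k-3)^2+o_k-7}{2}.
\ee
\item[(iii)] $\kappa_k=n-\mathrm{rank}_{\F_2}M_k$.
\item[(iv)] $\kappa_k\le3$.
\end{enumerate}
\end{theorem}

We prove the four parts in four steps. It helps to relabel the tiles of type $k$. For a separable $k$-set $K$ put $T[K]=T_K$, and for a separable $(k-1)$-set $L$ put $T[L]=T_{[m]\setminus L}$. This lists each tile once if $k<n/2$, and twice if $k=n/2$. When $I$ is a side of $(abc)$ with $|I|=k-2$, the gluing rule reads
\be\label{glue}
T[Iab]\ \text{ is glued to }\ T[Ic]\ \text{ along }\ [ab|c].
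\ee

\paragraph{Step 1: Going around a puncture}
Send $a$ to infinity. Circles through $a$ become lines, and no three of the other $n-2$ fixed punctures are collinear. For a set $A$ of $k-1$ of these punctures, the following are equivalent:
\begin{enumerate}
\item[(a)] a line separates $A$ from the other finite punctures;
\item[(b)] both $A$ and $Aa$ are separable;
\item[(c)] $T[Aa]$ is a tile with a corner at $a$;
\item[(d)] $T[A]$ is a tile with a corner at $a$.
\end{enumerate}
Indeed, (a) asks for a covector $v$ that vanishes on $q_a$, is positive on $A$, and is negative on the rest. Perturbing $v$ gives (b), and a convex combination of the two covectors in (b) gives back (a). Given (a), the covectors $\pm v$ support the two cones at their generator $q_a$, which gives (c) and (d). Conversely, the covector of a facet through $q_a$ can be perturbed on its other two generators to give (a).

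Now rotate a unit vector $\nu$ once around the plane, and follow the set of $k-1$ punctures with the largest values of $\nu\cdot z$. We obtain a cyclic sequence $A_1,A_2,\dots$ of all the sets satisfying (a). Each $A_s$ occupies a single interval of directions, because the conditions on $\nu$ are linear inequalities. The length $\alpha_s$ of this interval is less than $\pi$, as the punctures are not all collinear, and
\be
\sum_s\alpha_s=2\pi .
\ee
The set changes when the $(k-1)$-th and $k$-th largest values tie. At that moment $\nu$ is normal to a line through two punctures $b,c$, with a set $I$ of $k-2$ punctures on its positive side, and
\be\label{swap}
A_s=Ib,\qquad A_{s+1}=Ic .
\ee
Every such oriented line occurs once. The sequence thus has length $t_a$ if $k<n/2$. It has length $2t_a$ if $k=n/2$, where both orientations qualify.

Let $(s,+)$ and $(s,-)$ denote the corners at $a$ of $T[A_sa]$ and $T[A_s]$. By Lemma~\ref{lem:tile}, the two sides at $(s,+)$ lie on the lines met at the two ends of the interval of $A_s$. Near infinity the tile is the intersection of two half-planes whose inner normals differ by the angle $\alpha_s$. Its corner angle is therefore $\pi-\alpha_s$. The same holds for $(s,-)$, with both normals reversed. By \eqref{glue} and \eqref{swap}, the corners are glued according to
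\be
(s,\pm)\sim(s+1,\mp).
\ee

For $k<n/2$, one pass through the sequence accumulates the angle $\sum_s(\pi-\alpha_s)=e_a\pi$. If $t_a$ is even, the chain of corners closes after one pass, and we get two vertices of angle $e_a\pi$. If $t_a$ is odd, it closes after two passes, and we get one vertex of angle $2e_a\pi$.

For $k=n/2$, reversing $\nu$ shows that $A_{s+t_a}$ is the complement of $A_s$ in $[m]\setminus\{a\}$. Hence $(s,-)$ and $(s+t_a,+)$ are the same corner. The corners are labeled by $s\in\Z_{2t_a}$, their total angle is $2e_a\pi$, and the gluing is $s\mapsto s+t_a+1$. This map has $\gcd(t_a+1,2)$ orbits. When there are two, they are exchanged by $s\mapsto s+t_a$, which preserves angles. This proves (i).

In every case with two vertices, $(s,+)$ and $(s,-)$ belong to different ones. We will use this in step 3.

\paragraph{Step 2: Counting cells}
By the counts \eqref{counts}, the number of circles of type $k$ is $N=2(k-1)(n-k-1)$ for $k<n/2$ and $N=(k-1)^2$ for $k=n/2$. The same counts give the number of tiles as
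\be
f=\begin{cases}\sigma(k)+\sigma(k-1)=2N+2,&k<n/2,\\ \sigma(k)=2N+1,&k=n/2,\end{cases}
\ee
where $\sigma(p)$ is the number of separable $p$-sets. There are $3N$ arcs and, by step 1, $2m-o_k$ vertices. Hence
\be\label{chi}
\chi(\Sigma_k)=2m-o_k-3N+f=\begin{cases}6-2(k-2)(n-k-2)-o_k,&k<n/2,\\ 7-(k-3)^2-o_k,&k=n/2.\end{cases}
\ee
The genus follows from $\chi=2\kappa_k-2g_k$.

The Riemann--Hurwitz formula gives $\chi=2d_k-\sum_ae_a+(2m-o_k)$. Since $\sum_at_a=3N$, we find $2d_k=f-2m$ for $k<n/2$ and $2d_k=f-m$ for $k=n/2$. This proves (ii). Summing over types, with $j=k-2$,
\be\label{total}
\sum_kd_k=\frac12\sum_{j=0}^{n-4}\big[2j(n-4-j)+n-4\big]=\binom{n-2}{3}.
\ee
As a check, this equals $\deg(n)-2\deg(n-1)$, as the counts of \cite{MP} require.

\paragraph{Step 3: Counting components}
Let $H$ be the graph whose nodes are the separable sets of sizes $k-1$ and $k$, with an edge for each inclusion $L\subset K$. This graph is connected. To see it, view the punctures as unit vectors $\hat n_i\in\R^3$. A separable $p$-set is the set of the $p$ largest values of $y\cdot\hat n_i$, for $y$ in some open subset of $\R^3$. Join two such vectors $y$ by a generic path, which avoids the lines where three values tie. Along the path the top $k-1$ and the top $k$ punctures never change simultaneously, so they trace out a walk in $H$.

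For a node $X$, let $\Gamma(X)$ be the component of $\Sigma_k$ containing $T[X]$. Let $P_a$ be the set of components that have a vertex over $a$. By step 1 the edges of $H$ are the pairs $(A_s,A_sa)$, every puncture $a$ occurs in some edge, and
\be\label{Pa}
P_a=\{\Gamma(A),\Gamma(Aa)\}\qquad\text{for every edge }(A,Aa).
\ee

Take any function $\phi$ from the components to $\F_2$. By \eqref{Pa}, the quantity $u_a=\phi(\Gamma(A))+\phi(\Gamma(Aa))$ depends only on $a$. Since $H$ is connected,
\be\label{affine}
\phi(\Gamma(X))=\phi_0+\sum_{i\in X}u_i
\ee
for a unique pair $(\phi_0,u)\in\F_2\times\F_2^m$. Conversely, the right side of \eqref{affine} respects the gluing \eqref{glue} exactly when $u_a+u_b+u_c=0$ for all circles of type $k$. For $k=n/2$ it must also agree on the two labels $L$ and $[m]\setminus L$ of a tile, which means $\sum_iu_i=0$. The space of functions $\phi$ is therefore isomorphic to $\F_2\oplus\ker M_k$. Its dimension is $\kappa_k$, which proves (iii).

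\paragraph{Step 4: At most three components}
For a circle $(abc)$ of type $k$, with $I$ as in \eqref{glue}, write $\Gamma_a=\Gamma(Ia)=\Gamma(Ibc)$, and similarly $\Gamma_b$ and $\Gamma_c$. Equation \eqref{Pa} gives
\be\label{triple}
P_a=\{\Gamma_b,\Gamma_c\},\qquad P_b=\{\Gamma_a,\Gamma_c\},\qquad P_c=\{\Gamma_a,\Gamma_b\}.
\ee
Any two of these sets intersect, and any two have union $\{\Gamma_a,\Gamma_b,\Gamma_c\}$. We need two further observations.

First, \emph{for each separable $k$-set $K$, the union $P(K)=\bigcup_{i\in K}P_i$ contains every component.} The neighbors in $H$ of a $(k-1)$-set $L$ are the sets $La$ with $a$ a corner of $T[L]$. Consecutive corners $a,b$ are joined by a side $[ab|c]$ with $c\in L$. Then $P_a\cup P_c=P_b\cup P_c$, so $P(La)=P(Lb)$. As $H$ is connected, $P(K)$ does not depend on $K$. Every component has a vertex and every puncture lies in some $K$, so the observation follows.

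Second, \emph{any two punctures $a,b$ in a separable $k$-set $K$ lie on a common circle of type $k$.} Inside a disc that cuts off $K$, draw a circle through $a$ and $b$ that meets no other puncture. It has $r\le k-2$ punctures on its inner side. Turn it through the pencil of circles through $a$ and $b$ until it returns with its sides exchanged. The count changes in unit steps from $r$ to $m-2-r\ge k-1$. When it steps from $k-2$ to $k-1$, the circle passes through a third puncture and has type $k$.

Suppose now that some circle of type $k$ has $\Gamma_a,\Gamma_b,\Gamma_c$ distinct, and take $K=Iab$. Each $i\in I$ shares a separable $k$-set with each of $a,b,c$. By the second observation, $P_i$ meets all three sets in \eqref{triple}. It has at most two elements, and no single element lies in all three sets, so $P_i\subset\{\Gamma_a,\Gamma_b,\Gamma_c\}$. Thus $\kappa_k=|P(K)|=3$.

If there is no such circle, take any separable $k$-set $K$. For all $a,b\in K$ we have $P_a\cap P_b\neq\emptyset$ and $|P_a\cup P_b|\le2$. Either some $P_a$ has two elements and contains all the others, or they are all the same singleton. Thus $\kappa_k\le2$. This proves (iv) and completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

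\subsection{When the sheets are spheres}

\begin{corollary}\label{cor}
For every generic configuration the following hold.
\begin{enumerate}
\item[(i)] The supports can be divided into families that each tile the celestial sphere once if and only if $n\le6$.
\item[(ii)] If $n\ge8$, then $g_3\ge n-7$, so $\Sigma$ has a component of positive genus.
\item[(iii)] The total genus of $\Sigma$ is $n^3/12+O(n^2)$, and some component has genus at least $n^2/12-O(n)$. Both estimates are uniform in the configuration.
\end{enumerate}
\end{corollary}

\paragraph{Proof}
Suppose a family tiles the sphere once. At a generic point on a side of one of its tiles, the member that covers the opposite side must have that point on its boundary. By Lemma~\ref{lem:tile} it is the tile glued along that side. So a division as in (i) exists exactly when every component of $\Sigma$ has degree one. For $n\ge7$ this is impossible, because $d_3=3n-14>3\ge\kappa_3$. The cases $n=5,6$ are checked below.

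Parts (ii) and (iii) follow from \eqref{intro} and \eqref{middle}, using $1\le\kappa_k\le3$ and $0\le o_k<n$. For the last statement take the largest $k<n/2$. \hfill$\square$

\paragraph{Low multiplicities}
The circles of type 2 are the faces of the convex hull of the fixed punctures in $\R^3$. For $k=2$, the number $t_a$ is therefore the valence of $a$ in this polytope.

For $n=5$ there is a single sheet. For $n=6$ the hull is a bipyramid, with valences 3 and 4. Six circles pass through each puncture, so $e_a\in\{1,2\}$ for both $k=2$ and $k=3$. There is no ramification, and $\Sigma$ consists of four copies of the sphere. This agrees with \cite{MP}.

For $n=7$ there are two possible hulls, and the circles of type 3 are the twelve triples that are not faces.
\begin{itemize}
\item If the hull is an octahedron, $\Sigma_2$ is unramified and has three components, so the bound $\kappa_k\le3$ is attained. For $k=3$ all $e_a$ equal 4. The rows of $M_3$ are all the triples within the three equatorial squares, which forces $u=0$. Thus $\Sigma_3$ is one sphere covering the celestial sphere seven times.
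\item Otherwise the faces can be labeled $123$, $134$, $145$, $156$, $126$, $236$, $346$, $456$. For $k=3$ we find $(e_a)=(3,5,4,4,5,3)$. The rows $234$, $235$, $245$, $345$, $124$, $246$ force $u=0$. Thus $\Sigma_3$ is a connected surface of genus two.
\end{itemize}
The topology of the covering, unlike its degree, depends on the configuration.

\section{Relations Between Overlapping Channels}\label{sec:rel}

We now turn from supports to correlators, and take $n\ge6$. Introduce signed energies $x_i=\epsilon_i\omega_i$. We consider amplitudes with integer helicities $J_i$ of the form
\be\label{laurent}
\mathcal A_n=\delta^4\Big(\sum_ix_iq_i\Big)\,R(x_1,\dots,x_n)\prod_{i=1}^n\omega_i^{J_i}.
\ee
Here $R$ is a homogeneous Laurent polynomial of degree $\rho$. It is the same in all channels, and its coefficients are real-analytic at distinct punctures.

With the spinor products $\langle ij\rangle=-2\epsilon_i\epsilon_j\sqrt{\omega_i\omega_j}\,z_{ij}$ and $[ij]=2\sqrt{\omega_i\omega_j}\,\bar z_{ij}$, this covers every homogeneous helicity amplitude that is polynomial in them and their inverses. Indeed, a little group rescaling extracts $\prod_i\omega_i^{J_i}$ and leaves $\langle ij\rangle=-2x_ix_jz_{ij}$ and $[ij]=2\bar z_{ij}$. Examples are the MHV trees of gluons \cite{PT} and gravitons \cite{Hodges}. For a color-ordered MHV gluon amplitude, $R$ is a single monomial.

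Rescale $x_i\to\omega_nx_i$ for $i\le m$ in \eqref{mellin}. The $\omega_n$ integral is the same in every channel. It gives the usual delta function, which sets $\sum_i(\Delta_i+J_i)=4-\rho$, so that $\sum_i\Delta_i\in\Z$. Its coefficient is
\be\label{FS}
F_S(w)=\int_{E_S}\d\mu\;R(x_1,\dots,x_m,-1)\prod_{i=1}^m|x_i|^{\beta_i},\qquad\beta_i=\Delta_i+J_i-1 .
\ee
The measure $\d\mu=\d^mx\,\delta^4\big(\sum_{i\le m}x_iq_i-q(w)\big)$ lives on an affine space $E$ of dimension $\ell=n-5$. The region $E_S\subset E$ is where $x_i>0$ for $i\in S$ and $x_i<0$ otherwise.

Unless stated otherwise, $w$ lies on none of the circles $(abc)$. The hyperplanes $x_i=0$ and the hyperplane at infinity then cross normally. For $R=1$, all the integrals converge absolutely in the non-empty domain
\be\label{domain}
\mathrm{Re}\,\beta_i>-1,\qquad\sum_{i=1}^m\mathrm{Re}\,\beta_i<-\ell .
\ee
They continue meromorphically, with poles only where some $\beta_i$ or $\sum_{i\le m}\beta_i$ is an integer \cite{AK}. These are the places where one of $\Delta_1,\dots,\Delta_n$ is an integer. For general $R$ we define $F_S$ by continuing each monomial.

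If $S$ is separable, with covector $v$, then $\sum_ix_i\,v\cdot q_i=v\cdot q(w)$ is a sum of positive terms on $E_S$, so $E_S$ is bounded. If $S$ is full, there is a vector $y$ with
\be\label{y}
\sum_{i=1}^my_iq_i=0,\qquad\epsilon_iy_i>0,
\ee
so $E_S$ is unbounded. Thus \emph{the sheets of $\Sigma$ over $w$ are the bounded chambers of $E$.}

\paragraph{Crossing an arc}
For these amplitudes the gluing has an analytic meaning. Let $w$ be near a generic point of $[ab|c]$, let $v$ be a covector of $(abc)$, and put $D=v\cdot q(w)$. For the soft particles $i\ne a,b,c$, substitute $x_i=Ds_i/(v\cdot q_i)$. Momentum conservation requires $\sum_is_i=1$. It then fixes $x_a,x_b,x_c$, which have signs $(+,+,-)$ on the whole simplex $s_i\ge0$ by \eqref{arc}.

This one simplex parametrizes the energies of one glued channel for $D>0$ and of the other for $D<0$. Their correlators are therefore the two restrictions of
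\be
|D|^{B}\,\Phi(w),\qquad B=\ell+\sum_{i\ \mathrm{soft}}\beta_i,
\ee
where $\Phi$ is a real-analytic function times an integer power of $D$. Up to a factor $e^{\pm i\pi B}$, each correlator is locally the analytic continuation of the other around $D=0$. The power law itself is a case of the wall behavior found in \cite{Li}.

\subsection{Six particles}

For $n=6$, the space $E$ is a line. Label the particles so that $x_1,\dots,x_5$ change sign in this order along it. We obtain six channels, with correlators $F_0,\dots,F_5$. The two rays are the full channels and the four segments are the sheets of $\Sigma$.

Put $\theta_j=\pi(\beta_1+\dots+\beta_j)$ and $\theta_0=0$. Closing the contour in the upper or lower half-plane gives $\sum_je^{\pm i\theta_j}F_j=0$, as in the monodromy relations of open strings \cite{Plahte}. Therefore
\be
F_5=-\sum_{j=1}^4\frac{\sin\theta_j}{\sin\theta_5}\,F_j,\qquad
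F_0=-\sum_{j=1}^4\frac{\sin(\theta_5-\theta_j)}{\sin\theta_5}\,F_j .
\ee
These relations mix $2\leftrightarrow4$ with $3\leftrightarrow3$ processes, which the gluing keeps apart.

\subsection{Any number of particles}

For two channels define
\be
V_{S'S}=\prod_{i\in S\triangle S'}\tau_i,\qquad\tau_i=e^{i\pi\beta_i},
\ee
where $S\triangle S'$ is the set of particles on which they differ. Let $\mathbf V$ be the square matrix obtained when both $S$ and $S'$ run over the full channels.

\begin{theorem}\label{thm:rel}
Let $n\ge6$, let the amplitude have the form \eqref{laurent}, and suppose no $\Delta_i$ is an integer.
\begin{enumerate}
\item[(i)] Every full channel $S'$ gives a relation $\sum_SV_{S'S}\,F_S(w)=0$, summed over all channels allowed at $w$.
\item[(ii)] The matrix $\mathbf V$ is invertible. Hence for every full channel $S''$,
\be\label{reduce}
F_{S''}(w)=-\sum_{S:\;w\in T_S}\Big(\sum_{S'\ \mathrm{full}}(\mathbf V^{-1})_{S''S'}V_{S'S}\Big)F_S(w),
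\ee
where $S$ runs over the $\binom{n-2}3$ tiles that contain $w$.
\item[(iii)] Suppose $R$ is a monomial with non-vanishing coefficient, as for MHV gluons. Let $O$ be a non-empty connected open set that meets no circle $(abc)$. For weights outside a proper analytic subset, the functions $F_S$ of the tiles over $O$ are linearly independent. The $\deg(n)$ correlators on $O$ then span a space of dimension exactly $\binom{n-2}{3}$.
\end{enumerate}
\end{theorem}

\paragraph{Proof}
Let $\epsilon_i'$ be the signs of $S'$, and choose $y$ for this channel as in \eqref{y}. Define
\be
G_\beta(x)=\prod_{i=1}^m(\epsilon_i'x_i+i0)^{\beta_i}.
\ee
On $E_S$ this equals $V_{S'S}\prod_i|x_i|^{\beta_i}$. Take $\beta$ in the domain \eqref{domain}, and decompose $E$ into lines $x+sy$. Because $\epsilon'_iy_i>0$, the function $G_\beta(x+sy)$ is the boundary value of a function holomorphic in $\mathrm{Im}\,s>0$. It decays as $|s|^{\sum\mathrm{Re}\,\beta_i}$, with exponent less than $-1$. On almost every line its singular points are distinct and integrable, so its integral over the line vanishes. Fubini's theorem gives $\int_E\d\mu\,G_\beta=0$, and this identity continues meromorphically in $\beta$.

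For integers $r_i$ we have $G_\beta\prod_ix_i^{r_i}=G_{\beta+r}\prod_i(\epsilon_i')^{r_i}$. The identity therefore also holds with each monomial of $R$ inserted. This proves (i).

By \eqref{y}, the full channels are the chambers cut out by the hyperplanes $y_i=0$ in the $\ell$-dimensional space $\sum_iy_iq_i=0$. For $n=6$ there are two of them, and $\det\mathbf V=1-\prod_i\tau_i^2$. For $n\ge7$, the matrix $\mathbf V$ is the Varchenko matrix of this arrangement. A non-zero $y$ has at least five non-zero entries, so any $\ell$ of the hyperplanes are independent. Every intersection other than the origin thus lies on an independent set of hyperplanes. By \eqref{varchenko}, $\det\mathbf V$ is a product of powers of
\be
1-\tau_i^2=1-e^{2\pi i\Delta_i}\quad(i\le m),\qquad 1-\prod_{i=1}^m\tau_i^2=1-e^{-2\pi i\Delta_n}.
\ee
None of these factors vanishes. Together with \eqref{total}, this proves (ii). Part (iii) is proved in appendix~\ref{app:ind}. \hfill$\square$

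\medskip
The coefficients in \eqref{reduce} depend only on the weights, the helicities, and which subsets of the fixed punctures are separable. A full channel is thus obtained by multiplying the correlator on each tile of $\Sigma$ by a constant and summing over the fiber above $w$.

The sums in (i) are correlators of linear combinations of incoming and outgoing operators. Such mixtures are considered in \cite{Li}, which asks whether they can be analytic at all separated points. The ones in (i) vanish on the open set of generic configurations where $S'$ is full.

\appendix

\section{Independence of the Sheets}\label{app:ind}

Here we prove part (iii) of Theorem~\ref{thm:rel}. A monomial $R$ only shifts the $\beta_i$ and multiplies each $F_S$ by a sign and a common non-zero function, so we may set $R=1$. For a tile over $O$, the closure of $E_S$ is a simple polytope of dimension $\ell$, and $F_S$ converges whenever all $\mathrm{Re}\,\beta_i>-1$. At each vertex of this polytope exactly four coordinates are non-zero. Which quadruples occur does not change as $w$ moves in $O$. We proceed in three steps.

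\paragraph{A soft limit}
Fix a non-integer $\gamma>0$. Set $\beta_1=\gamma-1$ and $\beta_2=\dots=\beta_m=\xi-1$, and let $\xi\to0^+$. Near any point of the polytope, the vanishing $x_i$ form part of a coordinate system. For smooth $\varphi$ of compact support,
\be
\xi\int_0^\infty\d x\,x^{\xi-1}\varphi(x)\to\varphi(0).
\ee
Using a partition of unity, a term of order $\xi^{-\ell}$ arises only where $\ell$ coordinates other than $x_1$ vanish. Thus
\be\label{limit}
\lim_{\xi\to0^+}\xi^\ell F_S(w)=\sum_{\{a,b,c\}}h_{abc}(w),\qquad
h_{abc}=\frac{|x_1|^{\gamma-1}}{|x_ax_bx_c\det(q_1,q_a,q_b,q_c)|}.
\ee
The sum runs over the vertices of the polytope whose non-zero coordinates are $x_1,x_a,x_b,x_c$, and $h_{abc}$ is evaluated at that vertex.

\paragraph{The functions $h_{abc}$ are independent}
By Cramer's rule, these four coordinates are polynomials in $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$. In particular $x_1$ is a constant multiple of $D_{abc}=\det(q(w),q_a,q_b,q_c)$, the equation of the circle $(abc)$. On $O$, the function $h_{abc}$ is therefore $|D_{abc}|^\gamma$ times a non-zero rational function.

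Restrict a supposed linear relation to a generic real line through $O$, and complexify the parameter of the line. Each $D_{abc}$ becomes a polynomial with a simple root that is not a root of the others, since distinct circles have only finitely many complex points in common. Continuing around this root multiplies $h_{abc}$ by $e^{2\pi i\gamma}\ne1$ and leaves the other terms unchanged. So the coefficient of $h_{abc}$ vanishes.

\paragraph{The sums are independent}
Fix $w\in O$. The coordinate $x_1$ cannot equal a non-zero constant along an edge of the arrangement, because the direction of that edge would be a linear relation among four of the $q_i$. Hence each polytope has a unique \emph{top} vertex, where $|x_1|$ is largest.

At such a vertex, use the $\ell$ vanishing $x_i$ as coordinates on $E$. For the same reason, $x_1$ depends on each of them with a non-zero coefficient. There is thus only one choice of their signs for which $|x_1|$ decreases along every edge. The top vertex therefore determines $S$.

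Order the tiles by the value of $|x_1|$ at their top vertices. The matrix that records which top vertex belongs to which polytope is then triangular, with ones on the diagonal. So the $\binom{n-2}{3}$ sums in \eqref{limit} are linearly independent.

We can now choose $\binom{n-2}{3}$ points $w_j\in O$ at which these sums form an invertible matrix. Then $\det[F_S(w_j)]$ is non-zero for small $\xi>0$. It is meromorphic in the weights, so it is finite and non-zero outside a proper analytic subset. This proves independence, and the dimension count follows from part (ii). \hfill$\square$

\section{Circles and Chambers in Earlier Work}\label{app:lit}

This appendix states the two formulas imported above and records where the methods come from.

For $m$ generic points on the sphere, let $\nu(j)$ be the number of oriented circles through three of them with exactly $j$ of the others on the left. Let $\sigma(p)$ be the number of $p$-subsets that a circle separates from the rest. For $0\le j\le m-3$ and $1\le p\le m-1$,
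\be\label{counts}
\nu(j)=2(j+1)(m-j-2),\qquad\sigma(p)=2p(m-p)-m+2 .
\ee
These counts are proved in \cite{CHP} and in \cite[Theorems A and B]{BMM}. The case of halving circles appears in \cite{Ardila}.

The rotating direction in step 1 is a standard device in the theory of planar $k$-sets, going back to Lov\'asz \cite{Lovasz}. For $k=2$, equation \eqref{chi} reads $\chi=6-o_2$, where $o_2$ counts the odd-valent vertices of the convex hull. This is also the Euler characteristic of the partial unfolding of Izmestiev and Joswig \cite{IJ}, a three-sheeted cover of a triangulated sphere branched at its odd vertices.

Give each hyperplane $H$ of a real arrangement a weight $\tau_H$. The Varchenko matrix is indexed by chambers, and its entries are the products of the weights of the hyperplanes separating two chambers. Its determinant is \cite{Varchenko}
\be\label{varchenko}
\prod_X\Big(1-\prod_{H\supset X}\tau_H^2\Big)^{l(X)},
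\ee
where $X$ runs over the non-empty intersections of one or more hyperplanes. The exponent $l(X)$ is the number of chambers induced on $X$, times Crapo's beta invariant of the set of hyperplanes containing $X$. In particular, $l(X)=0$ if that set is independent and has at least two members.

Celestial MHV amplitudes were identified with Aomoto--Gelfand hypergeometric integrals in \cite{SVZ}. It is classical that, for generic exponents, the bounded chambers form a basis of the twisted cycles for such integrals \cite{AK}. Parts (i) and (ii) of Theorem~\ref{thm:rel} are an explicit form of that reduction, with the chambers interpreted as crossing channels and the bounded ones as the sheets of $\Sigma$. Part (iii) needs its own argument, because here only one null vector varies, rather than the whole arrangement.

\begin{thebibliography}{99}

\bibitem{PPR} S.~Pasterski, M.~Pate and A.-M.~Raclariu, ``Celestial Holography,'' arXiv:2111.11392.

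\bibitem{PSS} S.~Pasterski, S.-H.~Shao and A.~Strominger, ``Gluon Amplitudes as 2d Conformal Correlators,'' \emph{Phys. Rev. D} \textbf{96} (2017) 085006, arXiv:1706.03917.

\bibitem{MP} S.~Mizera and S.~Pasterski, ``Celestial Geometry,'' arXiv:2204.02505.

\bibitem{CFS} V.~Calvo Cortes, H.~Frost and B.~Sturmfels, ``Kinematic Stratifications,'' arXiv:2503.09571.

\bibitem{Li} Y.~Li, ``Landau singularities of celestial amplitudes,'' arXiv:2612.47129.

\bibitem{CHP} M.~Claverol, A.~de las Heras Parrilla and C.~Huemer, ``Voronoi Diagrams of Arbitrary Order on the Sphere,'' arXiv:2207.13788.

\bibitem{BMM} J.~Beyer, J.~Min and G.~Muller, ``Separating dots with circles,'' arXiv:2505.22851.

\bibitem{PT} S.~J.~Parke and T.~R.~Taylor, ``Amplitude for $n$-Gluon Scattering,'' \emph{Phys. Rev. Lett.} \textbf{56} (1986) 2459.

\bibitem{Hodges} A.~Hodges, ``A simple formula for gravitational MHV amplitudes,'' arXiv:1204.1930.

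\bibitem{AK} K.~Aomoto and M.~Kita, \emph{Theory of Hypergeometric Functions}, Springer, 2011.

\bibitem{Plahte} E.~Plahte, ``Symmetry properties of dual tree-graph $N$-point amplitudes,'' \emph{Nuovo Cim. A} \textbf{66} (1970) 713.

\bibitem{Ardila} F.~Ardila, ``The number of halving circles,'' \emph{Amer. Math. Monthly} \textbf{111} (2004) 586.

\bibitem{Lovasz} L.~Lov\'asz, ``On the number of halving lines,'' \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} \textbf{14} (1971) 107.

\bibitem{IJ} I.~Izmestiev and M.~Joswig, ``Branched Coverings, Triangulations, and 3-Manifolds,'' arXiv:math/0108202.

\bibitem{Varchenko} A.~Varchenko, ``Bilinear form of real configuration of hyperplanes,'' \emph{Adv. Math.} \textbf{97} (1993) 110.

\bibitem{SVZ} A.~Schreiber, A.~Volovich and M.~Zlotnikov, ``Tree-level gluon amplitudes on the celestial sphere,'' \emph{Phys. Lett. B} \textbf{781} (2018) 349, arXiv:1711.08435.

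\end{thebibliography}

\end{document}
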